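\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algorithmic}

\newcommand{\Scan}{\textsc{Scan}}
\newcommand{\Sort}{\textsc{Sort}}
\newcommand{\Split}{\textsc{Split}}
\newcommand{\Carve}{\textsc{Carve}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bisim}{\approx}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{I/O efficient bisimulation partitioning\\ without a topological order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hellings, Fletcher and Haverkort showed that the bisimulation partition of a graph with $m$ nodes and edges can be computed in $O(\Sort(m))$ IOs, provided that the graph is acyclic and its nodes are given in reverse topological order. We study what can be done without these two hypotheses.

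We remove the second one. For a directed acyclic graph (DAG) in which $k$ edges violate the given order, our randomized algorithm uses $O(\Sort(m)\log^3(k+2))$ expected IOs. This is the original bound when $k$ is constant. In the worst case it improves on the $O(\Sort(m)\log^5 m)$ bound obtainable from the best previous topological sorting algorithm, and the same improvement holds for topological sorting itself.

We then give evidence that the first hypothesis cannot be removed. An IO-efficient bisimulation algorithm for cyclic graphs would make every RAM computation IO-efficient. Moreover, one with almost linear IO volume and running time exists, for all block sizes, if and only if multitape Turing machines can simulate RAMs in almost linear time.
\end{abstract}

\section{Introduction}\label{sec:intro}

Structural indexes for XML documents, ontologies and provenance data are built by grouping nodes that are \emph{bisimilar}. In internal memory this takes $O(m\log m)$ time on a graph with $m$ nodes and edges~\cite{pt}. When the graph resides on disk, the relevant cost is the number of block transfers (IOs). The usual goal is then a bound close to $\Sort(m)$, the cost of sorting the input.

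Hellings, Fletcher and Haverkort~\cite{hfh} attained $O(\Sort(m))$ for DAGs in which every child is numbered before its parents. Their algorithm depends on this numbering, and computing one is a difficult problem in external memory. Graph traversals spend an IO per node, and the iterative method of Ajwani et al.~\cite{acz} has no good worst-case guarantee. To our knowledge, the best bound for topologically sorting a sparse DAG is that of Cao, Fineman, Russell and Yang~\cite{cfry}, whose randomized algorithm uses $O(\Sort(m)\log^5 m)$ IOs. Together, \cite{cfry} and~\cite{hfh} give the same bound for bisimulation on an unordered DAG.

Less is known for graphs with cycles. Luo et al.~\cite{luo} spend $O(\Sort(m))$ IOs per round of partition refinement, but the number of rounds can be linear. The authors of~\cite{hfh} doubted that an IO-efficient algorithm exists and left the matter open.

In this paper we address both cases. For a DAG in which $k$ edges violate the given numbering, we compute a topological order and the bisimulation partition in
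\[
O\bigl(\Sort(m)\log^{2+\eps}(k+2)+\Scan(m)\log^3(k+2)\bigr)
\]
expected IOs, for any fixed $\eps>0$ (Theorem~\ref{thm:main}). This contains the main theorem of~\cite{hfh} as the case $k=0$. For arbitrary $k$ it saves at least two logarithmic factors over~\cite{cfry}.

For cyclic graphs, we show that bisimulation is as hard in external memory as any RAM computation of about the same length (Theorem~\ref{thm:complete}). We also show that extending the bound of~\cite{hfh} to these graphs, up to factors $m^\delta$ and with almost linear running time, is equivalent to a classical open problem about Turing machines (Theorem~\ref{thm:tape}). These results are conditional barriers. We do not prove an unconditional lower bound, and we do not reach $O(\Sort(m))$ for all unordered DAGs.

We proceed as follows. Section~\ref{sec:prelim} fixes the definitions and the model. Section~\ref{sec:dag} presents and analyzes the algorithm for DAGs. Section~\ref{sec:cyclic} treats graphs with cycles, and Section~\ref{sec:conclude} lists the questions that remain.

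\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and bisimilarity}

A graph $G=\langle N,E,l\rangle$ consists of nodes $N$, directed edges $E$ and a node labeling $l$. Its \emph{size} is $m=|N|+|E|$. An edge $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$. We also call $v$ a \emph{child} of $u$, and $u$ a \emph{parent} of $v$.

\begin{definition}
A \emph{bisimulation} is a symmetric relation on $N$ such that, whenever $u$ is related to $v$, we have $l(u)=l(v)$ and every child of $u$ is related to some child of $v$. We write $u\bisim v$ if some bisimulation relates $u$ to $v$. The classes of $\bisim$ form the \emph{bisimulation partition}.
\end{definition}

\subsection{Analysis of external-memory algorithms}

We use the model of Aggarwal and Vitter~\cite{av}. Internal memory holds $M$ words, and one IO transfers a block of $B$ consecutive words. We assume that $M/B$ is at least a suitable constant. A word has $\Theta(\log m)$ bits and can hold a node identifier or a label. Logarithms are to base two, and
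\[
\Scan(n)=\lceil n/B\rceil,\qquad \Sort(n)=\Scan(n)\cdot\max\{1,\log_{M/B}(n/B)\}.
\]
A priority queue with at most $n$ entries can be maintained in $O(\Sort(n)/n)$ amortized IOs per operation~\cite{arge}. We use the following result as a black box.

\begin{proposition}[{\cite[Theorem 1]{hfh}}]\label{prop:hfh}
If every node of a labeled DAG has a larger identifier than all its children, then the bisimulation partition can be computed in $O(\Sort(m))$ IOs.
\end{proposition}

\section{Bisimulation Partitioning}\label{sec:dag}

By Proposition~\ref{prop:hfh}, it suffices to sort the DAG topologically. List the nodes by decreasing identifier. Call an edge \emph{good} if its tail precedes its head in the list, and \emph{bad} otherwise.

\subsection{Outline of our approach}

The algorithm works in \emph{iterations}. Each iteration reorders the list so that good edges stay good and every bad edge becomes good with probability at least $1/2$. This framework, and the use of searches that follow a limited number of bad edges, are due to Cao et al.~\cite{cfry}. Our contribution is a cheaper iteration.

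Give good edges length $0$ and bad edges length $1$. For $U\subseteq N$, let $d_U$ denote distance in the subgraph induced by $U$. An edge is \emph{inside} $U$ if both its ends are in $U$. The \emph{weight} of $U$ is the number of bad edges inside it. For a bad edge $s=(u,v)$ inside $U$, define the \emph{balls}
\[
\Out_U(s,r)=\{x\in U: d_U(v,x)\le r\},\qquad \In_U(s,r)=\{x\in U: d_U(x,u)\le r\}.
\]
The two balls are disjoint because $G$ is acyclic. No good edge inside $U$ leaves an out-ball or enters an in-ball.

An iteration maintains an ordered partition of $N$ into \emph{parts}, and refines it by cutting along balls. No good edge ever leads from a later part to an earlier one. A bad edge is \emph{lost} if it leads from a later part to an earlier one. At the end we list the nodes part by part, keeping the old order within each part. An edge is bad in the new list only if it was lost or is a bad edge inside a part.

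We refine parts with two procedures.

The first, \Carve, adapts the directed low-diameter decompositions of Bringmann et al.~\cite{bfhl} and Li~\cite{li}. These combine doubly exponential scales, which go back to Seymour~\cite{seymour}, with balls grown in both directions. As in~\cite{li}, we order the balls at random, following C\u{a}linescu, Karloff and Rabani~\cite{ckr}.

The second, \Split, prepares a part for carving. It cuts around random pivots, as in quicksort-like algorithms for strong components (see~\cite{bgss}), and uses geometric radii as in~\cite{bnw}. It computes all its balls in a single search. Together with an amortized analysis, this lets an iteration finish in $O(\log k/\log\log k)$ searches.

\subsection{Time-forward processing}\label{sec:tfp}

Balls are computed by time-forward processing~\cite{chiang}. Consider values of $O(1)$ words that are combined by minimum or by bitwise OR. We are given \emph{sources} $(x,t,c)$, each consisting of a node $x$, a time $t\in\{0,\dots,R\}$ and a value $c$. For each node $y$ we want the combination of the values of all sources with $t+d_U(x,y)\le R$, where $U$ is the part containing $y$.

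We discard the edges between different parts and make sweeps $0,\dots,R$ over the node list. When sweep $t$ reaches a node, it combines the stored value of that node with its incoming messages and its sources of time $t$. If the value changes, the node sends the new value along its outgoing edges. Messages on good edges go through a priority queue and arrive in the same sweep. Messages on bad edges are sorted and arrive in the next sweep.

By induction on $t$ and on the position in the list, after sweep $t$ node $y$ holds the combination of the sources $(x,t',c)$ with $t'+d_U(x,y)\le t$. If the sources are sorted by time and node, and $X$ messages are sent in total, then the search costs
\begin{equation}\label{eq:search}
O\bigl(R\cdot\Scan(m)+(1+X/m)\,\Sort(m)\bigr)
\end{equation}
IOs, plus one scan of the sources. Always $X\le(R+1)m$.

The ball $\Out_U(s,r)$ corresponds to a source at the head of $s$ with time $R-r$. In-balls are computed in the same way after reversing the edges and the list. One search in each direction serves all parts at once.

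\subsection{The algorithm}

Fix $0<\eps\le1$. Constants in $O(\cdot)$ may depend on $\eps$. An iteration that starts with $k\ge1$ bad edges uses the parameters
\begin{gather*}
g=\max\{256,\lceil(\log k)^{\eps/2}\rceil\},\qquad q=g^2,\qquad g_i=g^{2^i},\qquad \ell=\min\{i\ge0: g_i\ge k\},\\
L=\log(gk),\qquad \Delta=\lceil320L\rceil,\qquad a=(\ell+1)\Delta,\\
R=a+\lceil\Delta\ln(q\Delta)\rceil,\qquad T=\lceil 64L/\log g\rceil.
\end{gather*}
Both $\ell$ and $\log L$ are $O(\log g)$, and $L\ge\log g$. Hence
\begin{equation}\label{eq:param}
q=O(L^\eps),\qquad R=O(L\log g),\qquad TR=O(L^2).
\end{equation}

A part of weight zero is \emph{finished} and is never processed again. Every other part is either \emph{fresh} or \emph{residual}, and a residual part carries a tag $(n,i)$. Empty parts are dropped. Algorithm~\ref{alg:iter} describes an iteration, and Algorithms~\ref{alg:split} and~\ref{alg:carve} describe its two procedures.

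\begin{algorithm}[ht]
\caption{One iteration}\label{alg:iter}
\begin{algorithmic}[1]
\STATE start with the single fresh part $N$
\FOR{$T$ steps}
\STATE simultaneously apply \Split\ to every fresh part and \Carve\ to every residual part
\ENDFOR
\STATE list the nodes part by part, keeping the old order within each part
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\Split$(U)$, for a fresh part $U$ of weight $n$}\label{alg:split}
\begin{algorithmic}[1]
\FOR{$j=1,\dots,q$, independently}
\STATE draw a pivot $s_j$ uniformly from the $n$ bad edges inside $U$
\STATE draw $r_j\in\{a,\dots,R\}$ with $\Pr[r_j\ge a+z]=(1-1/\Delta)^z$ for $0\le z\le R-a$
\ENDFOR
\STATE compute $D_j^-=\In_U(s_j,r_j)$ and $D_j^+=\Out_U(s_j,r_j)$ for all $j$
\FOR{$j=1,\dots,q$, in order}
\IF{$s_j$ is inside a current part $W\subseteq U$}
\STATE replace $W$ by the sequence $W\cap D_j^-,\ W\setminus(D_j^-\cup D_j^+),\ W\cap D_j^+$
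\ENDIF
\ENDFOR
\STATE make the resulting parts of positive weight residual, with tag $(n,0)$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\Carve$(W)$, for a residual part $W$ with tag $(n,i)$}\label{alg:carve}
\begin{algorithmic}[1]
\STATE make each bad edge inside $W$ a pivot, independently with probability $\min\{1,g_i/n\}$
\STATE give each pivot an independent uniform key in $\{1,\dots,k\}$
\STATE let $s_1,\dots,s_p$ be the pivots in order of key, with ties broken by identifier
\STATE draw $r$ uniformly from $\{(\ell-i)\Delta+1,\dots,(\ell-i+1)\Delta\}$
\STATE let $D_j=\Out_W(s_j,r)$ if $i$ is even, and $D_j=\In_W(s_j,r)$ if $i$ is odd
\STATE let $C_j=D_j\setminus(D_1\cup\dots\cup D_{j-1})$ and $W'=W\setminus(D_1\cup\dots\cup D_p)$
\STATE replace $W$ by $W',C_p,\dots,C_1$ if $i$ is even, and by $C_1,\dots,C_p,W'$ if $i$ is odd
\STATE unless they are finished, make the $C_j$ fresh and make $W'$ residual with tag $(n,i+1)$
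\end{algorithmic}
\end{algorithm}

We call an application of \Carve\ with tag $(n,i)$ a \emph{round}~$i$. If $g_i\ge n$, then every bad edge inside $W$ is a pivot and has an end in its own ball, so $W'$ is finished. Thus $i\le\ell$ in every round, and all radii lie between $1$ and $R$.

Good edges do not leave out-balls or enter in-balls. Therefore neither procedure makes a good edge lead from a later part to an earlier one.

\subsection{Analysis}

Until Lemma~\ref{lem:half}, let the steps continue past the limit $T$. We first analyze \Split$(U)$.

For $x\in U$, let $y_j^+(x)$ be the following quantity, determined by the partition after $j$ pivots have been processed. It is the probability that a new independent draw $(s,r)$ has $s$ inside the part of $x$ and $x\in\Out_U(s,r)$. Define $y_j^-(x)$ in the same way with in-balls.

\begin{lemma}\label{lem:halving}
$\Ex[y_j^\pm(x)]\le 2/(j+2)$ for $0\le j\le q$.
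\end{lemma}

\begin{proof}
By symmetry we consider out-balls. Fix a topological order of $G$, for the analysis only. Let $C$ be the set of pairs $(s,r)$ counted by $y=y_j^+(x)$. This set can only shrink as $j$ grows.

Suppose that the next draw $(s,r)$ lies in $C$. Then the part of $x$ becomes a subset of $\Out_U(s,r)$. Every edge inside it has its head strictly after the head of $s$. So $C$ loses all pairs $(s',r')$ in which the head of $s'$ is not after the head of $s$.

For two independent draws, the probability that both lie in $C$ and the second head is not after the first is at least $y^2/2$. Hence the conditional expectation of $y_{j+1}^+(x)$ is at most $f(y)=y-y^2/2$. The function $f$ is concave and increasing on $[0,1]$, and $f(2/(j+2))\le2/(j+3)$. The claim follows by Jensen's inequality and induction.
\end{proof}

\begin{lemma}\label{lem:loss}
Let $e$ be a bad edge inside a part.
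\begin{enumerate}
\item Applying \Split\ to the part loses $e$ with probability at most $6\log g/\Delta$.
\item Applying round $i$ to the part loses $e$ with probability at most $2\log g_i/\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e=(u,v)$.

(1) For pivot $j$ to lose $e$, the edge $s_j$ must be inside the part that contains $u$ and $v$. In addition, either $D_j^+$ contains $u$ but not $v$, or $D_j^-$ contains $v$ but not $u$.

In the first case, $r_j$ equals the distance from the head of $s_j$ to $u$, since $e$ has length one. For every $d<R$ we have $\Pr[r_j=d]\le\Pr[r_j\ge d]/\Delta$. So, given the earlier draws, the first case occurs with $r_j<R$ with probability at most $y_{j-1}^+(u)/\Delta$. Likewise, the second occurs with $r_j<R$ with probability at most $y_{j-1}^-(v)/\Delta$.

Finally, $\Pr[r_j=R]\le1/(q\Delta)$. By Lemma~\ref{lem:halving} and $g\ge256$, the total probability is at most
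\[
\frac1\Delta\Bigl(1+\sum_{j=1}^q\frac4{j+1}\Bigr)\le\frac{1+4\ln(g^2+1)}\Delta\le\frac{6\log g}\Delta .
\]

(2) Let $i$ be even; the odd case is symmetric. Condition on the set of pivots, and list them by increasing distance from their heads to $u$. Call a pivot a \emph{record} if its key is at most the keys of all pivots before it in this list. The $j$th pivot is a record with probability $\frac1k\sum_{t=1}^k(t/k)^{j-1}\le1/j+1/k$.

Since $p\le k$ and $\Ex[p]\le g_i$, the expected number of records is at most
\begin{equation}\label{eq:records}
\Ex[\log(1+p)]+1\le\log(1+g_i)+1\le2\log g_i .
\end{equation}

If $e$ is lost, then $u\in C_j$ and $v\notin D_j$ for some $j$. Then $s_j$ is a record, and $r$ equals the distance from its head to $u$. The radius is independent of the keys and takes any given value with probability at most $1/\Delta$.
\end{proof}

Now fix a node $x$. An \emph{epoch} of $x$ starts when \Split\ is applied to its part, and ends when its part is next fresh or finished. Let $I$ be the last round that $x$ takes part in during the epoch, with $I=0$ if there is none. The next lemma says that an epoch is expensive only if it shrinks the part of $x$ by a correspondingly large factor.

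\begin{lemma}\label{lem:epochs}
$\Ex\bigl[\sum_{\text{epochs of }x}2^I\bigr]\le8L/\log g$.
\end{lemma}

\begin{proof}
Condition on the start of an epoch, in a part $U$ of weight $n$. In round $i$, call a ball \emph{heavy} if its weight exceeds $ng_i^{-1/4}$. Let $F_i$ be the event that $x$ takes part in round $i$ and some ball $D_j$ of that round is heavy. We claim that
\begin{equation}\label{eq:fail}
\Pr[F_i]\le g_i^{-1/4}.
\end{equation}

\emph{Case $i=0$.} Let $s$ be a bad edge with head $v$ that is inside a part $W$ after \Split. Every bad edge $s'$ inside $\Out_W(s,a)$ is inside the part of $v$, and satisfies $v\in\In_U(s',r')$ for all $r'\ge a$. So the weight of $\Out_W(s,a)$ is at most $n\,y_q^-(v)$.

By Lemma~\ref{lem:halving} and Markov's inequality, a given $s$ is inside a part and has a heavy ball of radius $a$ with probability at most $2g^{1/4}/q$. It then becomes a pivot with probability at most $g/n$, and its radius is at most $a$. Summing over the $n$ edges gives $\Pr[F_0]\le2g^{-3/4}\le g^{-1/4}$.

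\emph{Case $i\ge1$.} Suppose that $i$ is even; the odd case is symmetric. Condition on the part $W$ of $x$ before round $i-1$. Put $\rho=(\ell-i+1)\Delta$ and $z=g_i^{1/4}\ge16$. The radius is larger than $\rho$ in round $i-1$ and at most $\rho$ in round $i$.

Balls only shrink when $W$ is replaced by $W'$. So an edge $s$ can have a heavy ball in round $i$ only if $\Out_W(s,\rho)$ has weight more than $n/z$. If a bad edge inside this ball is a pivot in round $i-1$, then its in-ball contains the head of $s$, and $s$ is not inside $W'$. Therefore such an $s$ survives round $i-1$ with probability at most $\exp(-g_{i-1}/z)=e^{-z}$. Summing over $s$ gives $\Pr[F_i]\le g_ie^{-z}=z^4e^{-z}\le1/z$. This proves~\eqref{eq:fail}.

Define the potential $\Phi(n)=\log(gn)$ for $n\ge1$, and $\Phi(0)=0$. Let $n'\le n$ be the weight of the part of $x$ when the epoch ends. Unless $F_I$ occurs, we have
\[
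\Phi(n)-\Phi(n')\ge\tfrac14\log g_I=\tfrac14\,2^I\log g .
\]
Indeed, if $n'\ge1$, then $x$ ends in a subset of a ball of round $I$, so $n'\le ng_I^{-1/4}$. If $n'=0$, then the drop is $\log(gn)$. This suffices for $I=0$, and for $I\ge1$ we have $n>g_{I-1}=g_I^{1/2}$.

By~\eqref{eq:fail}, $\sum_i2^i\Pr[F_i]\le\sum_i2^i4^{-2^i}<1/2$. It follows that
\[
\Ex[\Phi(n)-\Phi(n')]\ge\tfrac14\log g\,\bigl(\Ex[2^I]-\tfrac12\bigr)\ge\tfrac18\log g\cdot\Ex[2^I].
\]
The potential starts at $\Phi(k)=L$ and never becomes negative. Summing over the epochs proves the lemma.
\end{proof}

\begin{lemma}\label{lem:half}
An iteration keeps all good edges good, and makes each bad edge good with probability at least $1/2$.
\end{lemma}

\begin{proof}
The first claim was observed above. Fix a bad edge $e=(u,v)$. It can be lost only in a step that processes the part of $u$. Over one epoch of $u$, the conditional probability bounds of Lemma~\ref{lem:loss} add up to at most
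\[
\Bigl(6+2\sum_{i\le I}2^i\Bigr)\frac{\log g}\Delta\le10\cdot2^I\,\frac{\log g}\Delta .
\]
By Lemma~\ref{lem:epochs}, $e$ is therefore lost with probability at most $80L/\Delta\le1/4$.

An epoch has at most $I+2\le2\cdot2^I$ steps. So the part of $u$ is finished after at most $16L/\log g$ steps in expectation. It is unfinished after $T$ steps with probability at most $1/4$. If it is finished and $e$ is not lost, then $e$ leads from an earlier part to a later one.
\end{proof}

\begin{lemma}\label{lem:cost}
An iteration takes $O(L^{1+\eps}\Sort(m)+L^2\Scan(m))$ IOs in expectation, and $O(L^2\Sort(m))$ IOs in the worst case.
\end{lemma}

\begin{proof}
Each node stores the rank, status and tag of its part. In each step, a constant number of sorts suffices to annotate the edges with this information, compute the weights, draw the pivots of \Carve, and renumber the parts afterwards.

For \Carve, a source carries the pair (key, identifier), and values are combined by minimum. The search then tells every node which $C_j$ contains it, if any.

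For \Split, the source of $s_j$ carries the $j$th unit vector of length $q=O(\log m)$, and values are combined by OR. There are at most $qm$ such sources per direction. Generating and sorting them takes $O(\Sort(qm))=O(q\,\Sort(m)+q\log q\,\Scan(m))$ IOs, and $q\log q=O(R)$. After the search, each of the $q$ refinements takes a constant number of sorts, for all parts together.

By~\eqref{eq:search}, the $T$ steps thus cost
\[
O\bigl(TR\,\Scan(m)+(Tq+X/m)\,\Sort(m)\bigr)
\]
IOs, where $X$ now counts all messages of the iteration. The worst-case bound follows from $X=O(TRm)$ and~\eqref{eq:param}.

For the expectation, we count how often the value of a fixed node $x$ changes. In \Split\ this happens at most $q$ times per direction. In round $i$, each change is caused by a different record, where the pivots are listed by their distance to or from $x$; this is the argument behind Cohen's least-element lists~\cite{cohen}. By~\eqref{eq:records} and Lemma~\ref{lem:epochs}, the expected number of changes in the whole iteration is at most $2qT+32L=O(L^{1+\eps})$. Each change sends at most one message per incident edge, so $\Ex[X]=O(L^{1+\eps}m)$.
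\end{proof}

\begin{theorem}\label{thm:main}
Fix $0<\eps\le1$. Let $G$ be a labeled DAG of size $m$ with arbitrarily numbered nodes. Let $k$ be the number of edges whose child has a larger identifier than its parent, and let $\lambda=\log(k+2)$. A randomized algorithm that is always correct computes a topological order and the bisimulation partition of $G$ in an expected number of
\[
O\bigl(\lambda^{2+\eps}\,\Sort(m)+\lambda^3\,\Scan(m)\bigr)\subseteq O\bigl(\lambda^3\,\Sort(m)\bigr)
\]
IOs. For every $0<\eta<1$, with probability at least $1-\eta$ it uses $O(\lambda^2\log((k+2)/\eta)\,\Sort(m))$ IOs.
\end{theorem}

\begin{proof}
Count the bad edges, and repeat Algorithm~\ref{alg:iter} until there are none. Their number never increases, so $L=O(\lambda)$ in every iteration. By Lemma~\ref{lem:half}, a bad edge remains after $t$ iterations with probability at most $k2^{-t}$. Hence there are $O(\lambda)$ iterations in expectation, and $O(\log((k+2)/\eta))$ with probability at least $1-\eta$. Lemma~\ref{lem:cost} bounds the cost of each, whatever happened before it.

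Finally, number the nodes in the reverse of the resulting order and apply Proposition~\ref{prop:hfh}.
\end{proof}

\section{Graphs with cycles}\label{sec:cyclic}

One would most like Proposition~\ref{prop:hfh} to hold for all graphs. In this section we show what that would entail.

A \emph{RAM} is a deterministic word RAM with the usual arithmetic and logical instructions. When we consider its first $T$ steps, we assume that the word length $w$ satisfies $\log T\le w=O(\log T)$. The input $x$ has at most $T$ bits, stored one per cell, and all other cells are initially zero. Each step may output a bit. We write $\tilde O(\cdot)$ to hide polylogarithmic factors.

\subsection{Encoding a computation in a graph}

Heath, Kolesnikov and Ostrovsky~\cite{hko} and Heath~\cite{heath} showed that \emph{cyclic} circuits simulate RAMs with polylogarithmic overhead, using single-use memory and dynamic routing networks. Steps 1 and 2 below follow their ideas. Step 4 uses a gadget of the kind that shows bisimilarity to be P-complete~\cite{bgs}. We give a full proof because we need the graph to be constructible without random access.

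\begin{lemma}\label{lem:encode}
Fix a RAM program $P$. From $x$, $T$ and $w$ one can construct a graph of size $\tilde O(T)$ whose bisimulation partition determines the output of the first $T$ steps of $P$ on $x$. Constructing the graph and decoding the output take $\tilde O(T)$ time on a multitape Turing machine. They also take $\tilde O(\Sort(T))$ IOs if $M$ is at least a suitable power of $\log T$.
\end{lemma}

\begin{proof}
\emph{Step 1: single-use memory.} We rewrite the computation as a sequence of states $\sigma_0,\dots,\sigma_S$ of $O(w^2)$ bits each, where $S=O(Tw)$ is a power of two. The sequence will satisfy
\[
\sigma_{t+1}=F(\sigma_t,z_t,x_t).
\]
Here $F$ is a circuit of size $w^{O(1)}$, and $x_t$ is an input bit or a blank. The state $\sigma_t$ contains a \emph{request} $a_t$. Either $a_t<t$ and $z_t=\sigma_{a_t}$, or $a_t=S+t$ and $z_t=0$. All requests will be distinct.

To obtain this form, represent the memory as a binary trie of depth $w$. Each trie node is stored in a field of some state, and is referred to by the index of that state. A null reference stands for an all-zero subtrie. The current state holds $t$, the registers of $P$, a reference to the root, and an output field.

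A memory access walks from the root to a leaf. It requests one state per existing node and keeps the path in the current state. It then writes a new copy of the path from the bottom up, one node per step. The old copies are no longer referenced, so they are never requested again. Steps that need no earlier state use $a_t=S+t$. We pad all accesses to the same length $O(w)$, and use the first $|x|$ of them to store the input.

\emph{Step 2: routing the requests.} View requests as strings of $h=\log S+1$ bits. For each string $p$ of at most $h$ bits, create an array $A_p$ of $2^{h-|p|}$ slots, numbered from zero. Request $a_t$ visits $A_p$ for every prefix $p$ of $a_t$. There it occupies the slot whose number is the number of earlier requests with prefix $p$. This slot exists because requests are distinct. In particular, $a_t$ starts in slot $t$ of the root array, the one belonging to the empty string.

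For each $p$ with $|p|<h$ and each bit $b$, connect $A_p$ to $A_{pb}$ by rows $0,\dots,h$, each as long as $A_p$. Consider a request in slot $j$ of $A_p$ whose next bit is $b$. Let $\delta$ be the number of earlier requests in $A_p$ whose next bit is not $b$. In row $i$ the request occupies slot $j-(\delta\bmod2^i)$. From row $h$ it enters slot $j-\delta$ of $A_{pb}$, as required. Every slot has at most two possible successors, and there are $O(h^2S)$ slots in all.

No two requests meet in a row. If they start in slots $j<j'$ and have shifts $\delta$ and $\delta'$, then $0\le\delta'-\delta<j'-j$. Hence
\[
(\delta'\bmod2^i)-(\delta\bmod2^i)\le\delta'-\delta<j'-j .
\]

We implement this with \emph{registers}, which are initially empty. Every slot has a request register and a reply register. Every slot of $A_p$ with $|p|<h$ also has a counter register, which gives the numbers of requests in the preceding slots with next bit $0$ and with next bit $1$. There is also a register for each state. We fill in $\sigma_0$ and the counter of slot $0$ of each array, and apply the following rules.
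\begin{enumerate}
\item State $\sigma_t$, for $t<S$, writes its request to slot $t$ of the root array.
\item The request and counter of an array slot determine the counter of the next slot.
\item For each slot and each possible successor, test whether the request in the slot moves to that successor. The test uses the counter if there is one. If it succeeds, copy the request forward, attaching $\delta$ on entry to row $0$. Under the same test, copy the successor's reply backward.
\item The single slot of $A_p$ with $|p|=h$ receives the reply $\sigma_p$ if $p<S$, and $0$ otherwise.
\item State $\sigma_t$ and the reply in slot $t$ of the root array determine $\sigma_{t+1}$.
\end{enumerate}
A rule applies only when all the registers it reads are filled. It reads at most three registers, and its test and result are computed by a circuit of size $w^{O(1)}$.

Since requests never meet, a rule applied to intended values writes only an intended value. Conversely, induction on $t$ shows that every $\sigma_t$ is eventually filled. Indeed, the counters needed by request $a_t$ depend only on earlier requests, and its reply is zero or an earlier state.

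\emph{Step 3: Horn clauses.} For every register bit, and every gate of every rule's circuit, introduce two variables. They mean ``has value $0$'' and ``has value $1$''. A binary gate gives four clauses, one per row of its truth table. Constants and initial contents are \emph{facts}.

Make the test of each rule depend formally on all bits that the rule reads, so that it gets a value only when they all have one. For each result bit and each $b\in\{0,1\}$, add a clause saying that if the test has value $1$ and the result bit has value $b$, then the target bit has value $b$. Adding dummy facts if necessary, all clauses have the form $u\wedge v\to y$ with $u\ne v$.

There are $\tilde O(T)$ variables and clauses. By Step 2, the derivable variables of the state registers describe exactly $\sigma_0,\dots,\sigma_S$.

\emph{Step 4: the graph.} For each variable $y$, create nodes $y^0$ and $y^1$ with label $y$. If $y$ is a fact, give $y^0$ an extra child, a leaf with a label used for nothing else. For each clause $c=(u\wedge v\to y)$, create the following nodes.
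\begin{itemize}
\item Four nodes $c^{ij}$, for $i,j\in\{0,1\}$, with label $(c,1)$. The children of $c^{ij}$ are $u^i$ and $v^j$.
\item Two nodes $c^b$, for $b\in\{0,1\}$, with label $(c,0)$. The children of $c^b$ are the $c^{ij}$ with $i\oplus j=b$. We make $c^b$ a child of $y^b$.
\end{itemize}
We claim that $y^0\not\bisim y^1$ if and only if $y$ is derivable.

If $y$ is a fact, then clearly $y^0\not\bisim y^1$. If $u^0\not\bisim u^1$ and $v^0\not\bisim v^1$, then the four nodes $c^{ij}$ are pairwise non-bisimilar. Hence $c^0\not\bisim c^1$, and so $y^0\not\bisim y^1$. Induction on derivations gives one direction.

For the other direction, let $\sim$ be the smallest reflexive and symmetric relation such that
\begin{itemize}
\item $y^0\sim y^1$ if $y$ is not derivable;
\item $c^{ij}\sim c^{i'j'}$ if $u^i\sim u^{i'}$ and $v^j\sim v^{j'}$;
\item $c^0\sim c^1$ if a premise of $c$ is not derivable.
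\end{itemize}
An underivable variable is not a fact, and each clause concluding it has an underivable premise. Flipping the index of that premise matches the children of $c^0$ with those of $c^1$. Thus $\sim$ is a bisimulation, which proves the claim.

Finally, nodes and labels have names of $O(\log T)$ bits. Nested loops list all nodes and edges in $\tilde O(T)$ time and polylogarithmic workspace, reading $x$ once in order. A constant number of sorts renumbers the nodes and, later, extracts the output fields of the states from the partition. Merge sort does this within the stated bounds in both models.
\end{proof}

Applying a bisimulation algorithm to this graph gives the following.

\begin{theorem}\label{thm:complete}
Suppose that, for given $M$ and $B$, the bisimulation partition of every graph of size at most $m$ can be computed in $Q(m)$ IOs. Then for every RAM program there is a constant $c$ such that, if $M\ge\log^cT$, the output of its first $T$ steps can be computed in
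\[
Q(O(T\log^cT))+O(\Sort(T)\log^cT)
\]
IOs. In particular, if $Q(m)=\tilde O(\Sort(m))$, then every $T$-step RAM computation can be performed in $\tilde O(\Sort(T))$ IOs.\qed
\end{theorem}

\subsection{An equivalence with tape simulation}

Let $\alpha$ be the infimum of all $\beta\ge1$ with the following property. For every RAM program, and every constant in the bound $w=O(\log T)$, some multitape Turing machine computes the output of the first $T$ steps in time $O(T^\beta)$.

The classical simulation of Cook and Reckhow~\cite{cr} gives $\alpha\le2$. To our knowledge, neither $\alpha<2$ nor $\alpha>1$ has been proved. By Williams's theorem~\cite{williams}, $\alpha<2$ would imply that RAM time $T$ can be simulated in space $T^{1-\Omega(1)}$.

In the next theorem, an external-memory algorithm is a RAM program confined to $M$ words, with additional instructions for IOs. Its \emph{running time} counts each IO as $B$ instructions.

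\begin{theorem}\label{thm:tape}
The following statements concern deterministic algorithms that compute the bisimulation partition of arbitrary graphs.
\begin{enumerate}
\item If some algorithm, with $M=O(m^\mu)$ and a block size $B\le M$ of its choice, uses $O(m^\kappa)$ IOs and running time $O(m^\tau)$, where $\tau\ge1$, then $\alpha\le\tau+\max\{\mu,\kappa\}$.
\item We have $\alpha=1$ if and only if for every $\delta>0$ there is an algorithm that, for every $B\le m$ and with $M=O(B)$, uses $O(m^{1+\delta}/B)$ IOs and running time $O(m^{1+\delta})$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) To simulate $T$ steps of a RAM, a Turing machine builds the graph of Lemma~\ref{lem:encode}, with $m=\tilde O(T)$, and simulates the algorithm on it. It keeps the internal memory on one tape, so an instruction costs $\tilde O(M)$ steps. It keeps the disk on another tape, as a list of addressed blocks. This list has length $\tilde O(m^\tau)$, and an IO costs one traversal of it. The total time is $\tilde O(m^{\tau+\mu}+m^{\tau+\kappa})$.

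(2) Suppose that the algorithms exist. Fix a rational $0<\mu<1$ and a $\delta>0$, and let $B=\lceil m^\mu\rceil$. Simulate the algorithm as in~(1), so that the IOs cost $\tilde O(m^{2+2\delta-\mu})$ steps in total.

We handle the internal computation differently. Cut it into $O(m^{1+\delta-\mu})$ stretches, each with at most $M$ instructions and no IO. A stretch maps one memory image to the next. It is therefore a computation of $\tilde O(M)$ steps of a fixed RAM program, with word length $\Theta(\log M)$. By the definition of $\alpha$, a Turing machine performs it in time $O(m^{\mu(\alpha+\delta)})$. Consequently
\[
\alpha\le\max\{2+2\delta-\mu,\ 1+\delta-\mu+\mu(\alpha+\delta)\}.
\]
Letting $\delta\to0$ gives $\alpha\le2-\mu$ or $\alpha\le1-\mu+\mu\alpha$. The second inequality implies $\alpha\le1$, so $\alpha\le2-\mu$ in either case. Letting $\mu\to1$ gives $\alpha=1$.

Conversely, suppose that $\alpha=1$. Then a multitape Turing machine can run the $O(m\log m)$-time algorithm of Paige and Tarjan~\cite{pt} in time $O(m^{1+\delta})$. Store its tapes on disk, one cell per word. For each tape, keep in internal memory two adjacent blocks, one of which contains the head. When the head leaves them, shift this window by one block. At least $B$ steps pass between consecutive shifts on the same tape, which gives the required bounds.
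\end{proof}

By part~(1), even an algorithm with $O(m^{0.99})$ IOs, $O(m^{0.99})$ words of memory and running time $\tilde O(m)$ would give a truly subquadratic simulation of RAMs on tapes. Assuming a tall cache does not avoid this. An algorithm with $\tilde O(\Sort(m))$ IOs and running time $\tilde O(m)$ for $M\ge B^2$ would give $\alpha\le5/3$, by taking $B=\lceil m^{1/3}\rceil$.

\section{Concluding Remarks}\label{sec:conclude}

We have shown that the ordering hypothesis of~\cite{hfh} can be dropped at the cost of a factor at most cubic in the logarithm of the number of misordered edges. We have also shown that dropping acyclicity is as hard as making all RAM computations IO-efficient. Our results are theoretical: we have not implemented the algorithm or optimized its constants.

\paragraph*{Future work} Three questions remain.

\emph{The sorting bound.} We do not know whether $O(\Sort(m))$ IOs suffice for every unordered DAG. Up to $\log\log k$ factors that cancel, our three logarithms come from the number of iterations, the number of steps per iteration, and the radius of the balls. One of them might be saved by reusing the partition of one iteration in the next.

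\emph{Determinism.} Lemmas~\ref{lem:halving} and~\ref{lem:epochs} rely on random pivots. We know of no deterministic algorithm for unordered DAGs with $\tilde O(\Sort(m))$ IOs.

\emph{Restricted cycles.} By Theorem~\ref{thm:tape}, unconditionally ruling out the algorithms in its second part would prove $\alpha>1$. It may be more tractable to identify classes of cyclic graphs, such as deterministic automata, for which IO-efficient partitioning is possible.

\end{document}
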